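\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\apartment}{\mathfrak{a}}
\newcommand{\boldpi}{\boldsymbol{\pi}}
\newcommand{\boldsigma}{\boldsymbol{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Random walks on affine buildings and lattice paths]
{Global estimates for random walks on affine buildings of type $\widetilde A_r$ by counting lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
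\subjclass[2020]{Primary: 51E24, 60J10. Secondary: 05A16, 20E42, 60G50.}
\keywords{Affine building, random walk, heat kernel, global estimate, lattice path, Poisson distribution.}

\begin{document}

\begin{abstract}
Anker, Schapira and Trojan determined the transition density of the simple random walk on an affine building of type $\widetilde A_2$, up to multiplicative constants, at all times and all vertices. We give a short proof of their theorem, which needs no spherical harmonic analysis and no asymptotic tool other than Stirling's formula. The method also yields matching upper and lower bounds for the distinguished random walk in type $\widetilde A_r$, whenever the distance is smaller than the time.
\end{abstract}

\maketitle

\section{Introduction}

On a noncompact Riemannian symmetric space, the heat kernel is comparable to a single explicit expression throughout space-time \cite{AJ,AO}. The same is true for the simple random walk on a homogeneous tree \cite{La}. Affine buildings are the natural setting for a discrete result of this kind in higher rank.
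\smallskip

Such a result is due to Anker, Schapira and Trojan \cite{AST1,AST2}. It concerns a distinguished nearest neighbor walk in type $\widetilde A_r$, studied earlier in \cite{SW,CW}, which for $r=2$ is the simple random walk. The main theorem of \cite{AST2} is a global two-sided estimate in rank two. For $r>2$, the bounds of \cite{AST2} match when the distance is at most $(1-\eta)n$, where $n$ is the time. Trojan \cite{T} obtained asymptotics for general isotropic walks of finite range, in a region which approaches the boundary of the support. These works analyze the oscillatory integrals given by Fourier inversion. The rank two proof in \cite{AST2} treats six space-time regions separately.
\smallskip

Here we prove the rank two theorem by counting. One argument covers all vertices at distance less than $n$, whether or not they are close to a wall or to the boundary of the support. At distance $n$ the kernel is computed exactly. With a little more bookkeeping, we get a two-sided estimate in every rank, which appears to be new near the boundary.
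\smallskip

Section \ref{basics} fixes the setting and expresses the kernel as a coefficient of an exponential series. The rank two theorem is stated and proved in Section \ref{sectionA2}. Section \ref{sectionAr}, which is not needed for that proof, contains the extension to higher rank.
\smallskip

The proof rests on two observations. The first is that the kernel is comparable to an explicit factor times a number of \emph{unconstrained} lattice paths. This comes from the differentiation formula discovered in \cite{AST1}, which we reprove, and from two positivity properties: the normalized kernel dominates the number of paths staying in the Weyl sector, and $p_n(x)\lesssim p_{n+1}(x)$ because every edge lies in a triangle. In \cite[Remark 3.6]{AST2} this last inequality is a consequence of the main theorem; having it at the outset removes the most delicate part of the analysis. The second observation is that, after the usual exponential tilting, the three most likely steps form an affine basis of the lattice. The order of magnitude of the number of paths is then given by a product of three Poisson probabilities.

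The other tools are classical. The coefficient formula \eqref{KernelFormula} is a form of Macdonald's inversion formula \cite{M1,P}. We check it directly with the straightening rule for Hall--Littlewood polynomials (see \cite[Chapter III]{M2} and \cite{DE}), which deforms the reflection principle of \cite{B,GZ}. The Poisson representation of the multinomial law is standard (see e.g.\ \cite{Le}). Finally, a single term of the multinomial sum considered below was already used in \cite[Subsection 3.5.1]{AST1}, for a lower bound at bounded distance from the boundary.

\section{Preliminaries}\label{basics}

\subsection{Notation}

We write $\N=\{0,1,2,\dots\}$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $0^0=1$. The relation $f\lesssim g$ means $f\le Cg$, where $C$ depends only on the parameters $q$ and $r$ of the building, and $f\approx g$ means $f\lesssim g\lesssim f$. Stirling's formula will be used in the form
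\begin{equation}\label{Stirling}
k!\approx\sqrt{k+1}\;k^ke^{-k}\qquad\forall\,k\in\N.
\end{equation}

\subsection{Root system}

Let $r\ge2$ and $\apartment=\{z\in\R^{r+1}\mid z_1+\dots+z_{r+1}=0\}$. The positive roots are $R^+=\{e_i-e_j\mid i<j\}$, the simple roots are $\alpha_j=e_j-e_{j+1}$, and the fundamental weights $\lambda_1,\dots,\lambda_r$ form the dual basis. Set
\[
P=\sum\nolimits_j\Z\lambda_j,\qquad P^+=\sum\nolimits_j\N\lambda_j,\qquad Q^+=\sum\nolimits_j\N\alpha_j,\qquad\rho=\sum\nolimits_j\lambda_j .
\]
The Weyl group $W_0=\mathfrak S_{r+1}$ is generated by the reflections $r_\alpha(z)=z-\ip\alpha z\alpha$. We denote by $\mu^+$ the dominant element in the orbit of $\mu\in P$, and we put $|z|=\sum_j\ip{\alpha_j}z$ when $z$ is dominant.

The set of \emph{steps} $\Lambda=\bigcup_jW_0.\lambda_j$ consists of the orthogonal projections $\epsilon_I$ on $\apartment$ of the vectors $\sum_{i\in I}e_i$, where $I$ is a nonempty proper subset of $\{1,\dots,r+1\}$. Thus $\Lambda=-\Lambda$, and $\ip\alpha\epsilon\in\{-1,0,1\}$ for every root $\alpha$ and every step $\epsilon$. In rank two, $\Lambda=\{\pm\lambda_1,\pm\lambda_2,\pm(\lambda_1-\lambda_2)\}$ and $\rho=\alpha_1+\alpha_2$.

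\subsection{Affine building and distinguished random walk}

See \cite[Chapters 4 and 5]{AB} for background on buildings. Let $\X$ be the vertex set of an affine building of type $\widetilde A_r$ in which each face of codimension one lies in $q+1$ chambers, with $2\le q<\infty$. Let $V_\lambda(x)$ be the set of vertices at vectorial distance $\lambda\in P^+$ from $x$. Fix an origin $0\in\X$. If $x\in V_\lambda(0)$, write $x^+=\lambda$, $x_j=\ip{\alpha_j}\lambda$ and $|x|=|\lambda|$.

The neighbors of $x$ are the elements of $V_{\lambda_1}(x),\dots,V_{\lambda_r}(x)$. The \emph{distinguished random walk} jumps from $x$ to $y\in V_{\lambda_j}(x)$ with probability
\[
p(x,y)=\sigma\,q^{-\ip\rho{\lambda_j}},
\]
where $\sigma$ is the normalizing constant. This kernel is symmetric. We write $p_n(x,y)$ for its iterates and $p_n(x)=p_n(0,x)$. For $r=2$ we get the simple random walk, and $\sigma^{-1}=2(q+1+q^{-1})$.

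The geometry enters through the following well known count of neighbors (compare \cite[Lemma 2.1]{CW} and \cite[Proposition 4.1]{S}).

\begin{lemma}\label{Neighbors}
For every function $f$ on $P^+$ and every $x\in\X$,
\[
\sum\nolimits_{y\in\X}p(x,y)\,f(y^+)=\sigma\sum\nolimits_{\epsilon\in\Lambda}q^{\ip\rho\epsilon}f\bigl((x^++\epsilon)^+\bigr).
\]
\end{lemma}

\begin{proof}
Identify the vertices of an apartment containing $0$ and $x$ with $P$, preserving the origin and the labels, so that $x$ becomes $\lambda=x^+$. Let $C$ be the chamber with vertices $0,-\lambda_1,\dots,-\lambda_r$ and let $\varrho$ be the retraction onto this apartment centered at $C$. Then $y^+=\varrho(y)^+$ for all $y\in\X$. No wall through $\lambda$ separates $C$ from $\lambda+C$, so $\lambda+C$ is the projection of $C$ on $x$. By the gate property, $\varrho$ coincides on the link of $x$ with the retraction centered at $\lambda+C$.

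This link is a projective space of order $q$, and the fibers of the latter retraction are its Schubert cells relative to a flag. (For $r=2$, they are the point of the flag, the $q$ other points on the line of the flag, the $q^2$ remaining points, and dually for lines.) If $\epsilon\in W_0.\lambda_j$, the cell over $\lambda+\epsilon$ consists of $q^\ell$ elements of $V_{\lambda_j}(x)$, where $\ell$ is the number of walls through $\lambda$ strictly separating $\lambda+\epsilon$ from $\lambda+C$. We conclude by noting that
\[
\ell=\tfrac12\sum\nolimits_{\alpha\in R^+}\bigl(|\ip\alpha\epsilon|+\ip\alpha\epsilon\bigr)=\ip\rho{\lambda_j}+\ip\rho\epsilon.\qedhere
\]
\end{proof}

\subsection{Special functions}

Write $e^\mu$ for the function $z\mapsto e^{\ip\mu z}$. We compute with formal series $F=\sum_{\mu\in P}F_\mu e^\mu$ whose coefficients are absolutely summable, and we put $[e^\mu]F=F_\mu$. For $0\le t<1$, let
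\begin{gather*}
h=\sum\nolimits_{\epsilon\in\Lambda}e^\epsilon,\qquad
\boldpi(z)=\prod\nolimits_{\alpha\in R^+}\ip\alpha z,\\
\Delta=e^\rho\prod\nolimits_{\alpha\in R^+}(1-e^{-\alpha}),\qquad
\mathbf b_t=\prod\nolimits_{\alpha\in R^+}(1-te^{-\alpha}).
\end{gather*}
Recall that $h$ is $W_0$-invariant and that $\Delta$ is skew. The inverse of $\mathbf b_t$ is a product of geometric series. Set $\boldsigma=\sigma h(0)$ and
\[
a_n(\mu)=[e^\mu]\,h^n,\qquad u_n^t(\mu)=[e^{\mu+\rho}]\,\frac{h^n\Delta}{\mathbf b_t}\qquad\forall\,\mu\in P.
\]
Thus $a_n(\mu)$ is the number of paths from $0$ to $\mu$ with $n$ steps in $\Lambda$.

\begin{proposition}\label{Kernel}
Let $n\in\N$, $x\in\X$ and $\lambda=x^+$. Then
\begin{equation}\label{KernelFormula}
p_n(x)=\sigma^nq^{-\ip\rho\lambda}\,u_n^{1/q}(\lambda)
\end{equation}
and
\begin{equation}\label{Monotonicity}
0\le u_n^0(\lambda)\le u_n^{1/q}(\lambda).
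\end{equation}
\end{proposition}

\begin{proof}
The series $e^{-\rho}\Delta/\mathbf b_t$ has constant term $1$ and is supported in $-Q^+$, which meets $P^+$ only at $0$. Hence $u_0^t$ restricts on $P^+$ to the indicator function of $0$. Moreover $u_{n+1}^t(\lambda)=\sum_{\epsilon\in\Lambda}u_n^t(\lambda+\epsilon)$.

If $\mu=\lambda+\epsilon$ is not dominant, some simple root $\alpha$ satisfies $\ip\alpha\lambda=0$ and $\ip\alpha\epsilon=-1$. Then $r_\alpha$ fixes $\mu+\rho$. As $r_\alpha$ permutes $R^+\smallsetminus\{\alpha\}$, it changes the sign of $(1-te^{-\alpha})h^n\Delta/\mathbf b_t$. The coefficient of $e^{\mu+\rho}$ in this series must therefore vanish, that is,
\[
u_n^t(\mu)=t\,u_n^t(\mu+\alpha).
\]
Since $\mu+\alpha=r_\alpha\mu$ lies again in $\lambda+\Lambda$, we may repeat this until we reach $\mu^+$. Each repetition increases $\ip\rho\mu$ by $1$, so that
\begin{equation}\label{Recursion}
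u_{n+1}^t(\lambda)=\sum\nolimits_{\mu\in\lambda+\Lambda}t^{\ip\rho{\mu^+-\mu}}\,u_n^t(\mu^+)\qquad\forall\,\lambda\in P^+.
\end{equation}
The coefficients in \eqref{Recursion} are nonnegative and nondecreasing in $t$, which gives \eqref{Monotonicity} by induction. For $t=1/q$, \eqref{Recursion} and Lemma \ref{Neighbors} show that the right hand side of \eqref{KernelFormula} obeys the equation $p_{n+1}(x)=\sum_yp(x,y)p_n(y)$. This proves \eqref{KernelFormula}.
\end{proof}

\subsection{Poisson distribution}

For $m>0$ and $k\in\N$, let $g_m(k)=e^{-m}m^k/k!$.

\begin{lemma}\label{Poisson}
\leavevmode
\begin{itemize}
\item[\rm(a)] $g_m(k)\lesssim m^{-1/2}$.
\item[\rm(b)] If $m\ge1/C$ and $|k-m|\le C\sqrt m$, then $g_m(k)\gtrsim m^{-1/2}$, with a constant depending on $C$.
\item[\rm(c)] The sum of $g_m(k)$ over $k\in\N\cap[m-\sqrt m,m]$ is $\gtrsim1$.
\end{itemize}
\end{lemma}

\begin{proof}
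By \eqref{Stirling}, $g_m(k)\approx(k+1)^{-1/2}e^{-\psi}$, where $\psi=k\log\frac km-k+m$ lies between $0$ and $(k-m)^2/m$. This gives (b). It also gives (a), as $g_m$ is maximal at $k=\lfloor m\rfloor$. If $m\le1$, the sum in (c) contains $g_m(0)\ge e^{-1}$. Otherwise it has at least $\sqrt m/2$ terms, to which (b) applies.
\end{proof}

\section{Global heat kernel estimates in rank two}\label{sectionA2}

Given $n\ge2$ and $x\in\X$, we use from now on the notation
\[
N=n+r,\qquad\nu=x^++\rho,\qquad\delta=\nu/N.
\]
When $|x|<n$, we have $|\delta|<1$ and we put
\[
\Phi_\delta(z)=\log\frac{h(z)}{h(0)}-\ip\delta z,\qquad\phi(\delta)=\min_{z\in\apartment}\Phi_\delta(z).
\]
In rank two, $h(0)=6$ and $\boldsigma=3/(q+1+q^{-1})$. The following statement is \cite[Theorem 3.1]{AST2}.

\begin{theorem}\label{TheoremA2}
Assume that $r=2$. For all $n\ge2$ and $|x|<n$,
\begin{equation}\label{BoundA2}
p_n(x)\approx\frac{(1+|x|)(1+x_1)(1+x_2)}{n^3\sqrt{n-|x|}\,\sqrt{n-x_1\vee x_2}}\;\boldsigma^n\,q^{-\ip\rho{x^+}}\,e^{n\phi(\delta)}.
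\end{equation}
For $|x|=n$,
\begin{equation}\label{BoundaryA2}
p_n(x)\approx\sigma^nq^{-n}\,n^n\,(x_1\vee x_2)^{-(x_1\vee x_2)}\,(x_1\wedge x_2+1)^{-(x_1\wedge x_2)-\frac12}.
\end{equation}
\end{theorem}

The first four subsections reduce \eqref{BoundA2} to an estimate for independent Poisson variables. The rank plays no role in this reduction, so we carry it out for every $r\ge2$.

\subsection{Local Harnack inequality}

\begin{lemma}\label{Harnack}
We have $p_n(x)\lesssim p_{n+1}(x)$ for all $n\ge1$ and $x\in\X$. Moreover $p_n(x)>0$ whenever $n\ge2$ and $|x|\le n$.
\end{lemma}

\begin{proof}
Two adjacent vertices $y,x$ lie in a chamber, hence have a common neighbor. Thus $p(y,x)\lesssim p_2(y,x)$ for all $x,y\in\X$. Multiply by $p_{n-1}(y)$ and sum over $y$ to get the first claim. The second one follows, since $p_2(0)>0$ and since $0$ is joined to $x$ by a path of length $|x|$ in an apartment.
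\end{proof}

\subsection{Differentiation formula}

\begin{lemma}\label{Differentiation}
For $n>|R^+|-r$,
\begin{equation}\label{DifferentiationFormula}
\boldpi(\partial)\,h^{n+r}=\sum\nolimits_{j=0}^{|R^+|-r}c_j\,h^{n-j}\Delta,
\end{equation}
where $0\le c_j\lesssim n^{|R^+|}$ and $c_0\approx n^{|R^+|}$. In rank two, this reads
\[
\boldpi(\partial)\,h^{n+2}=(n+2)(n+1)\bigl[(n+2)\,h^n+2n\,h^{n-1}\bigr]\Delta\qquad\forall\,n\ge2.
\]
\end{lemma}

\begin{proof}
Let $y_j=e^{z_j}$ and $H=\prod_{j=1}^{r+1}(1+y_j)$. On $\apartment$ we have $H=h+2$ and $\prod_{i<j}(y_i-y_j)=\Delta$. The operator $\boldpi(\partial)=\prod_{i<j}(\partial_{z_i}-\partial_{z_j})$ is a Vandermonde determinant. Row operations turn it into $\det\bigl(y_j^k\partial_{y_j}^k\bigr)$, with rows $k=r,\dots,0$. Hence, for $m\in\N$,
\[
\boldpi(\partial)H^m=d_m\,H^m\prod_{i<j}\Bigl(\frac{y_i}{1+y_i}-\frac{y_j}{1+y_j}\Bigr)=d_m\,H^{m-r}\Delta,
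\]
where $d_m=\prod_{k=1}^rm(m-1)\cdots(m-k+1)$. Now $d_mH^{m-r}=DH^m$, where
\[
D=\partial_H^{\,r}\,(H^{r-1}\partial_H^{\,r-1})\cdots(H\partial_H).
\]
By linearity, $\boldpi(\partial)f=(Df)\Delta$ for every polynomial $f$ in $H$, and in particular for $f=h^{n+r}$. In the variable $h$, the operator $D$ is composed of $|R^+|$ differentiations and $|R^+|-r$ multiplications by $h+2$. This gives \eqref{DifferentiationFormula} and the bounds on $c_j$, with $c_0=d_{n+r}$. In rank two, $Df=((h+2)f')''$.
\end{proof}

\subsection{Comparison with lattice paths}

\begin{proposition}\label{Comparison}
For $n>|R^+|-r$ and $x\in\X$,
\[
a_N(\nu)\lesssim\frac{p_n(x)}{n^{-|R^+|}\,\sigma^n\,q^{-\ip\rho{x^+}}\,\boldpi(\nu)}\lesssim\max_{\mu\in Q^+}a_N(\nu+\mu).
\]
\end{proposition}

\begin{proof}
Let $\lambda=x^+$. For $k\in\N^{R^+}$, put $\|k\|=\sum_\alpha k_\alpha$ and $\mu_k=\sum_\alpha k_\alpha\alpha\in Q^+$. Dividing \eqref{DifferentiationFormula} by $\mathbf b_t$ and taking the coefficient of $e^\nu$, we get
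\begin{equation}\label{KeyIdentity}
S(t):=\sum\nolimits_jc_j\,u_{n-j}^t(\lambda)=\sum\nolimits_kt^{\|k\|}\,\boldpi(\nu+\mu_k)\,a_N(\nu+\mu_k).
\end{equation}
By \eqref{KernelFormula} and Lemma \ref{Harnack}, $0\le u_{n-j}^{1/q}(\lambda)\lesssim u_n^{1/q}(\lambda)$ for each $j$ in the first sum. Hence
\[
S(1/q)\approx n^{|R^+|}\,u_n^{1/q}(\lambda)=n^{|R^+|}\,\sigma^{-n}q^{\ip\rho\lambda}\,p_n(x).
\]
The lower bound now follows from \eqref{Monotonicity}, which gives
\[
S(1/q)\ge S(0)=\boldpi(\nu)\,a_N(\nu).
\]
For the upper bound, note that $\ip\alpha\nu\ge1$ and $|\ip\alpha{\mu_k}|\le2\|k\|$ for all $\alpha\in R^+$. Thus $|\boldpi(\nu+\mu_k)|\le(1+2\|k\|)^{|R^+|}\boldpi(\nu)$. Insert this in \eqref{KeyIdentity} and use the convergence of $\sum_kq^{-\|k\|}(1+2\|k\|)^{|R^+|}$.
\end{proof}

\subsection{Real phase and Poisson variables}\label{Tilting}

Assume that $|x|<n$. The formula $\omega(z)=\max_{\epsilon\in\Lambda}\ip\epsilon z$ defines a norm on $\apartment$, with $\log h\ge\omega$ and $\ip\delta z\le|\delta|\,\omega(z)$. Hence
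\[
\Phi_\delta\ge(1-|\delta|)\,\omega-\log h(0).
\]
So the strictly convex function $\Phi_\delta$ has a unique minimum point $s$, and $-\log h(0)\le\phi(\delta)\le0$. The point $s$ is dominant, because
\[
0\le\Phi_\delta(r_\alpha s)-\Phi_\delta(s)=\ip\alpha\delta\ip\alpha s
\]
and $\ip\alpha\delta>0$ for $\alpha\in R^+$.

For $\mu\in P$, consider the linear system
\begin{equation}\label{System}
\sum\nolimits_{\epsilon\in\Lambda}k_\epsilon=N,\qquad\sum\nolimits_{\epsilon\in\Lambda}k_\epsilon\,\epsilon=\mu.
\end{equation}
As $d\Phi_\delta(s)=0$, the positive numbers
\[
m_\epsilon=N\,e^{\ip\epsilon s}/h(s)
\]
solve \eqref{System} for $\mu=\nu$. Let $G(\mu)$ be the probability that independent Poisson variables with means $m_\epsilon$ solve \eqref{System}. In other words,
\[
G(\mu)=\sum\nolimits_k\prod\nolimits_{\epsilon\in\Lambda}g_{m_\epsilon}(k_\epsilon),
\]
where $k$ runs through the solutions of \eqref{System} in $\N^\Lambda$.

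\begin{corollary}\label{Reduction}
For $n>|R^+|-r$ and $|x|<n$,
\[
G(\nu)\lesssim\frac{p_n(x)}{n^{\frac12-|R^+|}\,\boldsigma^n\,q^{-\ip\rho{x^+}}\,\boldpi(\nu)\,e^{n\phi(\delta)}}\lesssim\max_{\mu\in P}G(\mu).
\]
\end{corollary}

\begin{proof}
The number $a_N(\mu)$ is the sum of $N!/\prod_\epsilon k_\epsilon!$ over the same solutions, and each of them satisfies $\prod_\epsilon m_\epsilon^{k_\epsilon}=N^Nh(s)^{-N}e^{\ip\mu s}$. By \eqref{Stirling} and the boundedness of $\phi$,
\[
a_N(\mu)=\frac{N!\,e^N}{N^N}\,h(s)^Ne^{-\ip\mu s}\,G(\mu)\approx\sqrt n\;h(0)^n\,e^{n\phi(\delta)}\,e^{-\ip{\mu-\nu}s}\,G(\mu).
\]
Since $s$ is dominant, $\ip{\mu-\nu}s\ge0$ for $\mu\in\nu+Q^+$. It remains to apply Proposition \ref{Comparison}.
\end{proof}

\subsection{Poisson estimate in rank two}

\begin{lemma}\label{PoissonA2}
Assume that $r=2$, $|x|<n$ and $n\ge300$. Then
\[
G(\nu)\approx\max_{\mu\in P}G(\mu)\approx\bigl[\,n\,(n-x_1\vee x_2)\,(n-|x|)\,\bigr]^{-1/2}.
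\]
\end{lemma}

\begin{proof}
The statement is symmetric in $\lambda_1$ and $\lambda_2$, so we may suppose that $\ip{\lambda_1-\lambda_2}s\ge0$. Number the steps from $1$ to $6$ in the order
\[
\lambda_1,\quad\lambda_2,\quad\lambda_1-\lambda_2,\quad\lambda_2-\lambda_1,\quad-\lambda_2,\quad-\lambda_1.
\]
As $\ip{2\lambda_2-\lambda_1}s=\ip{\alpha_2}s\ge0$, we have $m_1\ge m_2\ge\dots\ge m_6$. The system \eqref{System} is equivalent to
\begin{equation}\label{SystemA2}
\left\{\begin{aligned}
k_1+k_2+k_3+k_4+k_5+k_6&=N,\\
k_2+2k_4+k_5+2k_6&=N-\ip{\alpha_1}\mu,\\
k_3+k_4+2k_5+2k_6&=N-\ip\rho\mu.
\end{aligned}\right.
\end{equation}
For $\mu=\nu$, it is solved by $(m_1,\dots,m_6)$ and its right hand sides are $N$, $n+1-x_1$ and $n-|x|$. In each equation, the first term is then at least one sixth of the total. Thus
\[
m_1\approx n,\qquad m_2\approx n-x_1,\qquad m_3\approx n-|x|,
\]
with $m_1\ge49$ and $m_3\ge\frac16$. Moreover
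\[
x_1-x_2=\ip{\alpha_1-\alpha_2}\nu=(m_1-m_2)+2(m_3-m_4)+(m_5-m_6)\ge0.
\]
So we have to show that $\max G\lesssim(m_1m_2m_3)^{-1/2}\lesssim G(\nu)$.

By \eqref{SystemA2}, any integers $k_4,k_5,k_6$ extend to exactly one solution, and this solution is integral. Bound the first three factors in each term of $G(\mu)$ by Lemma \ref{Poisson}(a) and sum over $k_4,k_5,k_6$. This gives the upper bound.

For the lower bound, let $\mu=\nu$ and keep only those $k_4,k_5,k_6\in\N$ for which
\[
\xi_i=m_i-k_i\in[0,\sqrt{m_i}\,]\qquad(i=4,5,6).
\]
By Lemma \ref{Poisson}(c), the products $g_{m_4}(k_4)g_{m_5}(k_5)g_{m_6}(k_6)$ add up to $\gtrsim1$ over these triples. The other coordinates of the solution are
\begin{align*}
k_1&=m_1-2\xi_4-2\xi_5-3\xi_6,\\
k_2&=m_2+2\xi_4+\xi_5+2\xi_6,\\
k_3&=m_3+\xi_4+2\xi_5+2\xi_6.
\end{align*}
Hence $|k_j-m_j|\le7\sqrt{m_4}\le7\sqrt{m_j}$ for $j=1,2,3$. The integers $k_2$ and $k_3$ are positive, and $k_1\ge0$ because $m_1\ge49$. Lemma \ref{Poisson}(b), with $C=7$, yields $g_{m_j}(k_j)\gtrsim m_j^{-1/2}$ for $j=1,2,3$, and the lower bound follows.
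\end{proof}

\subsection{Proof of Theorem \ref{TheoremA2}}

We have $|R^+|=3$ and
\[
\boldpi(\nu)=(1+x_1)(1+x_2)(2+|x|).
\]
For $n\ge300$, \eqref{BoundA2} is thus the combination of Corollary \ref{Reduction} and Lemma \ref{PoissonA2}. Only finitely many pairs $(n,x^+)$ remain, and for these both sides of \eqref{BoundA2} are positive by Lemma \ref{Harnack}.

Let finally $|x|=n$. The linear form $\ip\rho\cdot$ equals $n$ at $x^+$ and $1$ at $\lambda_1,\lambda_2$. It is nonpositive at the four other steps and positive on $Q^+\smallsetminus\{0\}$. So the coefficient of $e^{x^+}$ in $h^n\cdot e^{-\rho}\Delta/\mathbf b_t$ comes only from $(e^{\lambda_1}+e^{\lambda_2})^n$ and from the constant term of the second factor. By \eqref{KernelFormula},
\[
p_n(x)=\sigma^nq^{-n}\,\frac{n!}{x_1!\,x_2!}.
\]
As $x_1\vee x_2\approx n$ and $k^k\approx(k+1)^k$, \eqref{BoundaryA2} follows from \eqref{Stirling}.\hfill$\square$

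\section{Global heat kernel estimates in higher rank}\label{sectionAr}

We keep the notation of Section \ref{sectionA2}. Let $s_1\ge\dots\ge s_{r+1}$ be the coordinates in $\R^{r+1}$ of the minimum point $s$ of $\Phi_\delta$, and set
\[
\Theta(\delta)=\exp\tfrac12\Bigl(\sum\nolimits_j|s_j|-\max\nolimits_j|s_j|\Bigr).
\]

\begin{theorem}\label{TheoremAr}
Let $r\ge2$. For all $n\ge2$ and $|x|<n$,
\begin{equation}\label{BoundAr}
p_n(x)\approx n^{-\frac r2-|R^+|}\,\boldsigma^n\,q^{-\ip\rho{x^+}}\,\boldpi(x^++\rho)\,e^{n\phi(\delta)}\,\Theta(\delta).
\end{equation}
Moreover
\begin{equation}\label{BoundTheta}
1\le\Theta(\delta)\lesssim\prod\nolimits_{\alpha\in R^+}\bigl(1-\ip\alpha\delta\bigr)^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The factor $q^{-\ip\rho{x^+}}\boldpi(x^++\rho)$ is comparable to the spherical function $F_0(x)$ used in \cite{AST2}. Theorem \ref{TheoremAr} therefore recovers the estimates of \cite[Theorem 4.1]{AST2}, up to constants, and removes the factor $e^{n(1-|\delta|)}$ from the upper bound given there.
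\end{remark}

We first need a substitute for \eqref{SystemA2}. The isometry $z\mapsto(-z_{r+1},\dots,-z_1)$ preserves $\Lambda$ and $R^+$. In estimating $G$ and $\Theta$ we may thus suppose that $s_1=\max_j|s_j|$. As $\delta\ne0$, we have $s\ne0$, so that $J=\{j\mid s_j>0\}$ equals $\{1,\dots,l\}$ with $1\le l\le r$. Put $v_j=e^{-|s_j|}$ and index the steps $\epsilon_I$ by the sets $I$. Then
\begin{equation}\label{Means}
m_I=m_J\prod\nolimits_{j\in I\triangle J}v_j,\qquad m_J\approx n,\qquad\Theta(\delta)^{-2}=v_2\cdots v_{r+1}.
\end{equation}
Let $J_1=J$ and $J_j=J\triangle\{j\}$ for $2\le j\le r+1$. These sets contain $1$. They are proper subsets, since $l=r\ge2$ would give $|s_{r+1}|=s_1+\dots+s_r>s_1$. Write $M_j=m_{J_j}$ and call the remaining nonempty proper subsets \emph{free}.

\begin{lemma}\label{SystemAr}
The system \eqref{System} is equivalent to
\begin{equation}\label{Solved}
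k_{J_j}+\sum\nolimits_{I\ \mathrm{free}}c_{jI}\,k_I=L_j(\mu)\qquad(1\le j\le r+1),
\end{equation}
where $c_{jI}$ and $L_j(\mu)$ are integers with the following properties:
\begin{itemize}
\item[\rm(a)] $1+\sum_I|c_{jI}|\le C$, for some $C\ge2$ depending only on $r$;
\item[\rm(b)] $m_I\le M_j$ whenever $c_{jI}\ne0$;
\item[\rm(c)] $L_j(\nu)\ge1$ and $M_j\ge1/C$ for $j\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta_j=e_1-e_j$ and define, for every nonempty proper subset $I$,
\[
\bigl(c_{jI},L_j(\mu)\bigr)=\begin{cases}
\bigl(\ip{\beta_j}{\epsilon_I},\ \ip{\beta_j}\mu\bigr)&\text{if }2\le j\le l,\\
\bigl(1-\ip{\beta_j}{\epsilon_I},\ N-\ip{\beta_j}\mu\bigr)&\text{if }j>l,
\end{cases}
\]
together with $c_{1I}=1-\sum_{j\ge2}c_{jI}$ and $L_1=N-\sum_{j\ge2}L_j$. As the $\beta_j$ form a basis of $\apartment$, \eqref{System} is equivalent to the equations $\sum_Ic_{jI}k_I=L_j(\mu)$.

If $1\in I$ and $j\ge2$, then $c_{jI}$ equals $1$ for $j\in I\triangle J$ and $0$ otherwise. In particular $(c_{jJ_i})_{i,j}$ is the identity matrix, which gives \eqref{Solved}. Property (a) is clear, and so is (b) for $j=1$. If $j\ge2$ and $c_{jI}\ne0$, then $I\triangle J$ contains $1$ or $j$, and (b) follows from \eqref{Means} and $v_1\le v_j$. Finally $1\le\ip{\beta_j}\nu\le|\nu|\le N-1$. Since $(m_I)$ solves \eqref{Solved} for $\mu=\nu$, we get $1\le L_j(\nu)\le CM_j$ for $j\ge2$.
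\end{proof}

\subsection{Proof of \eqref{BoundAr}}

As in rank two, we may assume that $n$ is large. By Corollary \ref{Reduction} and \eqref{Means}, it is enough to show that
\[
\max G\lesssim(M_1\cdots M_{r+1})^{-1/2}\lesssim G(\nu).
\]
The first inequality follows from Lemma \ref{Poisson}(a), as the free coordinates determine the solution.

For the second one, choose $T\in\{1,C^2,\dots,C^{2r}\}$ such that none of the $r$ numbers $M_2,\dots,M_{r+1}$ lies in $(T,C^2T]$. This is possible because these $r+1$ intervals are disjoint. For $n$ large, we also have $M_1>C^2T$. Restrict the free coordinates by requiring
\[
k_I=0\quad\text{if }m_I\le T,\qquad k_I\in[m_I-\sqrt{m_I},m_I]\quad\text{if }m_I>T.
\]
By Lemma \ref{Poisson}(c) and the boundedness of $T$, these choices have total probability $\gtrsim1$. In both cases $|k_I-m_I|\le\sqrt{Tm_I}$. By Lemma \ref{SystemAr}, the corresponding integral solution of \eqref{Solved} for $\mu=\nu$ satisfies
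\[
|k_{J_j}-M_j|\le C\sqrt{TM_j}\qquad(1\le j\le r+1).
\]
If $M_j>C^2T$, this forces $k_{J_j}>0$. Otherwise $j\ge2$ and $M_j\le T$. Then $k_I=0$ for every free $I$ with $c_{jI}\ne0$, so $k_{J_j}=L_j(\nu)\ge1$. Thus Lemma \ref{Poisson}(b) applies and gives $g_{M_j}(k_{J_j})\gtrsim M_j^{-1/2}$ for all $j$.\hfill$\square$

\subsection{Proof of \eqref{BoundTheta}}

The lower bound is obvious. If $i\le l<j$, then $\ip{e_i-e_j}{\epsilon_I}=1$ unless $I\triangle J$ contains $i$ or $j$. Since $N\delta=\sum_Im_I\epsilon_I$, \eqref{Means} gives
\begin{equation}\label{Facets}
1-\ip{e_i-e_j}\delta\lesssim v_i+v_j\qquad(i\le l<j).
\end{equation}
All the numbers $1-\ip\alpha\delta$, $\alpha\in R^+$, lie in $(0,1)$. So it suffices to bound the product of some of them by a constant times $v_2\cdots v_{r+1}$.

The roots $e_1-e_j$ with $j>l$ contribute $\lesssim v_{l+1}\cdots v_{r+1}$, which settles the case $l=1$. Let $l\ge2$. If $v_{r+1}\le v_2$, the roots $e_i-e_{r+1}$ with $2\le i\le l$ contribute $\lesssim v_2\cdots v_l$. If $v_{r+1}>v_2$, the roots $e_2-e_j$ with $j>l$ contribute
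\[
\lesssim v_{l+1}\cdots v_{r+1}=v_1\cdots v_l\le v_2\cdots v_l,
\]
where the equality comes from $\sum_js_j=0$.\hfill$\square$

\begin{remark}
The upper bound in \eqref{BoundTheta} cannot be reversed in general. Take $r=3$, $x^+=k\lambda_2$ and $\eta=1-k/n>0$. By symmetry $v_1=v_4$, so \eqref{Facets} gives $v_j\gtrsim\eta$ for all $j$ and $\Theta(\delta)\lesssim\eta^{-3/2}$. On the other hand, four positive roots satisfy $1-\ip\alpha\delta\lesssim\eta$, so the product in \eqref{BoundTheta} is $\gtrsim\eta^{-2}$. The preprint \cite[Theorem 4.1]{AST1} states \eqref{BoundAr} for large $n-|x|$ with this product in place of $\Theta$, a claim not retained in \cite{AST2}. We see that its upper bound holds, while its lower bound fails in rank three.
\end{remark}

\end{document}
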